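\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{Linear Sketches from Communication Protocols for Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every finite-dimensional norm whose distance threshold problem has
an $s$-bit protocol with approximation $D$, we give linear sketches with
\[
 O(2^s)\ \text{rows at approximation }D,\qquad
 2^{O(1+s/\alpha)}\ \text{rows at approximation }\alpha(D+1),
\]
for every integer $\alpha\ge1$. Thus every sketch for a norm can be
made linear at a cost independent of the dimension, with no loss in
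approximation. The prior conversion, due to Andoni, Krauthgamer, and
Razenshteyn, has approximation $O(sD)$.

For interactive protocols, the exponent $s/\alpha$ is optimal up to an
absolute constant. Exponentially many rows remain necessary even if the
approximation may grow to an arbitrary function of $D$. The upper bounds
sample frequencies of the acceptance probability, after truncating a
likelihood ratio. The lower bounds use a norm defined by maximum-weight
matching.
\end{abstract}

\section{Introduction and results}
\label{sec:intro}

Given a norm $\|\cdot\|$ on $\R^n$ and $D\ge1$, the \emph{threshold
problem} with approximation $D$ is to
\[
 \text{accept $z$ if }\|z\|\le1,\qquad \text{reject $z$ if }\|z\|>D.
\]
A sketch solves it for $z=y-x$ from short summaries of $x$ and $y$.
A linear sketch solves it from $Lz$ for a random matrix $L$, so it can
also be maintained under additive updates and summed over any number
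of sites. We study the following question. If a norm has a sketch of
size $s$ and approximation $D$, does it have a linear sketch with $f(s)$
rows and approximation $g(D)$, for universal functions $f$ and $g$?
The characterization of sketchable norms by Andoni, Krauthgamer, and
Razenshteyn~\cite{AKR} leaves this open.\footnote{We recall this
formulation from the open problems in their talks on~\cite{AKR}.}

\paragraph{Model.}
In an \emph{$(s,D)$-protocol}, Alice holds $x\in\R^n$ and Bob holds
$y\in\R^n$. They share public coins and exchange at most $s$ bits in any
number of rounds. The last bit is the answer for $z=y-x$. Messages are
jointly measurable in the inputs and coins. A sketch with $s$-bit
summaries gives an $(s+1,D)$-protocol. A \emph{linear sketch with $m$
rows} is a random pair consisting of a matrix $L\in\R^{m\times n}$ and
a measurable rule that answers from $Lz$. In both models, the answer
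must be correct with probability at least $2/3$ on every input.
Running time is unrestricted. Implicit constants are absolute unless
they carry a subscript.

Our first result answers the question with $g(D)=D$.

\begin{theorem}\label{thm:exact}
Every norm with an $(s,D)$-protocol has a linear sketch with
$120\cdot2^s$ rows and approximation $D$.
\end{theorem}

Relaxing the approximation by a factor $\alpha$ divides the exponent
by $\alpha$.

\begin{theorem}\label{thm:tradeoff}
For every integer $\alpha\ge1$, every norm with an $(s,D)$-protocol has
a linear sketch with $2^{O(1+s/\alpha)}$ rows and approximation
$\alpha(D+1)$.
\end{theorem}

For example, an $(O(\log n),D)$-protocol gives $O(n^\delta)$ rows at
approximation $O(D/\delta)$, for every $0<\delta\le1$.
Both conversions are optimal up to the constant in the exponent.

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}
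\item[(a)] For every $\alpha\ge1$ and all sufficiently large $s$, some
norm has an $(s,D)$-protocol, with $D=O(\alpha)$, while its linear
sketches with approximation $\alpha D$ need $2^{\Omega(s/\alpha)}$ rows.
\item[(b)] For every $D'\ge1$ and all sufficiently large $s$, some norm
has an $(s,10^5)$-protocol, while its linear sketches with approximation
$D'$ need $2^{\Omega_{D'}(s)}$ rows.
\end{enumerate}
\end{theorem}

By part~(b), no choice of $g$ permits a subexponential $f$ for
protocols. The protocols in Theorem~\ref{thm:lower} use interaction.
We do not determine whether $f$ can be polynomial when the starting
point is a sketch or a one-way protocol.

\paragraph{Prior bounds.}
Andoni, Krauthgamer, and Razenshteyn~\cite{AKR} prove that a norm with
an $(s,D)$-protocol embeds linearly into $\ell_{1-\varepsilon}$ with
distortion $O(sD/\varepsilon)$, for $0<\varepsilon<1/3$. Stable
projections~\cite{Indyk} then give $O(1)$ rows at approximation $O(sD)$.
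This is the case $\alpha=s$ of Theorem~\ref{thm:tradeoff}. At
approximation $o(sD)$, we know of no earlier dimension-free bound for
general norms.

For symmetric norms, B\l{}asiok et al.~\cite{BBCKY} determine the
sketching complexity up to factors polylogarithmic in $n$.
Li, Nguyen, and Woodruff~\cite{LNW}, Hosseini, Lovett, and
Yaroslavtsev~\cite{HLY}, and Jiang, Liu, and Yu~\cite{JLY} obtain linear
sketches with much smaller overhead than ours. They start from a
streaming algorithm or a many-player protocol, which is a stronger
hypothesis than a two-party protocol.

Theorem~\ref{thm:exact} carries a known argument for XOR functions over
to $\R^n$. A short protocol has a small factorization norm~\cite{LS},
which bounds an approximate spectral norm and permits Fourier
sampling~\cite{Grolmusz,HHH}. We sample by the Fourier energy of one
factor, using the second-moment calculation of
Uzna\'nski~\cite[Lemma~2.1]{Uznanski}.

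Theorem~\ref{thm:tradeoff} hides the input among $\alpha$ summands, as
in~\cite{AKR}, whose direct-sum step comes from~\cite{AJP}.
One summand then carries $O(s/\alpha)$ information. We truncate the
likelihood ratio at this level, following Braverman and
Weinstein~\cite{BW} and Kerenidis et al.~\cite{KLLRX}. Our truncation
has an explicit Hilbert space factorization, and it never increases
the acceptance probability. It is therefore sound on all far inputs
at once.

Section~\ref{sec:fourier} proves Theorem~\ref{thm:exact},
Section~\ref{sec:truncation} proves Theorem~\ref{thm:tradeoff}, and
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.
Appendix~\ref{sec:protocols} supplies the two protocols used in
Section~\ref{sec:lower}.

\section{The Fourier sketch}
\label{sec:fourier}

A kernel $K:\R^n\times\R^n\to\R$ has \emph{cost at most $M$} if
\[
 K(x,y)=\langle a(x),b(y)\rangle
       =\int_\Omega\overline{a(x,\omega)}\,b(y,\omega)\,d\mu(\omega),
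 \qquad \|a(x)\|_2\le1,\quad\|b(y)\|_2\le M,
\]
for all $x,y$, where $\mu$ is $\sigma$-finite and $a,b$ are jointly
measurable. Taking direct sums shows that these kernels form a convex
set. For a cube $Q=[0,R]^n$, define the \emph{average} of $K$ by
\begin{equation}\label{eq:average}
 \varphi_K(z)=\frac1{|Q|}\int_{Q\cap(Q-z)}K(x,x+z)\,dx .
\end{equation}
One linear measurement gives an unbiased estimate of this average.

\begin{lemma}\label{lem:fourier}
If $K$ has cost at most $M$, then $\varphi_K$ is continuous. Moreover,
there is a random pair $(\xi,c)\in\R^n\times\mathbb C$ such that, for
every $z\in\R^n$, the variable
$Y=\operatorname{Re}(c\,e^{2\pi\mathrm i\,\xi\cdot z})$ satisfies
$\E Y=\varphi_K(z)$ and $\E Y^2\le M^2$.
\end{lemma}
\begin{proof}
Put $A=|Q|^{-1/2}\one_Q\,a$ and $B=|Q|^{-1/2}\one_Q\,b$. Their norms in
$L_2(\R^n\times\Omega)$ are at most $1$ and $M$. We may assume $A\ne0$,
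since otherwise $c=0$ works. For every $z$, Plancherel's identity in
the first variable gives
\[
 \varphi_K(z)=\int\langle A(x),B(x+z)\rangle\,dx
 =\int\langle\widehat A(\xi),\widehat B(\xi)\rangle\,
       e^{2\pi\mathrm i\,\xi\cdot z}\,d\xi .
\]
The last integral converges absolutely by Cauchy--Schwarz, so
$\varphi_K$ is continuous. Draw $\xi$ with density
$p(\xi)=\|\widehat A(\xi)\|_2^2/\|A\|_2^2$ and set
$c=\langle\widehat A(\xi),\widehat B(\xi)\rangle/p(\xi)$.
Then $\E Y=\varphi_K(z)$, and
\[
 \E Y^2\le\E|c|^2\le\|A\|_2^2\int\|\widehat B(\xi)\|_2^2\,d\xi\le M^2.
 \qedhere
\]
\end{proof}

In this section and the next, take $R$ so large that
\begin{equation}\label{eq:side}
 \|v\|\le D\implies\|v\|_\infty\le R/(100n).
\end{equation}
Then $|Q\cap(Q-z)|\ge0.99|Q|$ whenever $\|z\|\le1$. None of our bounds
depends on $R$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Pad the protocol to exactly $s$ bits. Let $\Omega$ consist of the pairs
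$\omega=(\text{coins},\text{transcript})$, and let $\mu$ be the product
of the coin distribution and counting measure. Write $A_\omega$ for the
set of inputs consistent with Alice's bits in $\omega$, and define
$B_\omega$ likewise for Bob. Let $\beta(\omega)$ count Bob's bits.
Replacing one player's bits by fair coins shows that
\[
 \int2^{-\beta}\one_{A_\omega}(x)\,d\mu=1,\qquad
 \int2^{-(s-\beta)}\one_{B_\omega}(y)\,d\mu=1 .
\]
Put $a=2^{-\beta/2}\one_{A_\omega}$. Put $b=2^{\beta/2}\one_{B_\omega}$
on accepting transcripts and $b=0$ on the others. The resulting kernel
$K(x,y)$ is the acceptance probability, and its cost is at most
$2^{s/2}$.

By~\eqref{eq:average}, $\varphi_K(z)\ge0.66$ when $\|z\|\le1$, and
$\varphi_K(z)\le1/3$ when $\|z\|>D$. Draw $m=120\cdot2^s$ independent
pairs from Lemma~\ref{lem:fourier} and use their frequencies as the rows
of $L$. Accept if the mean of the $m$ estimates is at least $1/2$.
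By Chebyshev's inequality, the error probability is at most
$2^s/(0.16^2m)<1/3$.
\end{proof}

\section{A truncated kernel}
\label{sec:truncation}

We first build a cheaper kernel for one distribution of near inputs.
Convex separation then removes the dependence on that distribution.
Write $\mathcal B=\{z:\|z\|\le1/\alpha\}$.

\begin{proposition}\label{prop:kernel}
Suppose the norm has an $(s,D)$-protocol. There is $T=O(1+s/\alpha)$
such that, for every probability measure $\sigma$ on $\mathcal B$, some
kernel $K$ of cost at most $e^{T/2}$ satisfies
\[
 \int\varphi_K\,d\sigma\ge0.96,\qquad
 \varphi_K(z)\le0.01\quad\text{whenever }\|z\|>D+1 .
\]
\end{proposition}
\begin{proof}
Reduce the error to $0.01$ by repetition, using $S=O(s)$ bits.
Add to the public coins a uniform $t\in[0,2R)^n$, and let each player
replace the input $v$ by $(v+t)\bmod2R$ before running the protocol.
If the original difference is $w$, the new one is $w+2R\kappa$ for some
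$\kappa\in\mathbb Z^n$. By~\eqref{eq:side}, the modified protocol accepts
with probability
\begin{equation}\label{eq:periodic}
 \ge0.98\ \text{ if }\|w\|\le1,\qquad
 \le0.01\ \text{ if }\|w\|>D\text{ and }\|w\|_\infty\le3R/2 .
\end{equation}
In the first case $\kappa=0$ with probability at least $0.99$. In the
second, every $\kappa\ne0$ gives $\|w+2R\kappa\|_\infty\ge R/2$, so the
new difference always has norm greater than $D$.

Define $\Omega,\mu,A_\omega,B_\omega$ for the modified protocol as in
Section~\ref{sec:fourier}. Translating both inputs by one vector amounts
to translating $t$ modulo $2R$, which preserves $\mu$.

\paragraph{Hiding the input in a sum.}
Let $z_1,\ldots,z_\alpha$ be independent with law $\sigma$.
For $0\le j\le\alpha$, put
\[
 f_j(x)=\Pr[x-z_1-\cdots-z_j\in A_\omega],\qquad
 g_j(y)=\Pr[y+z_{j+1}+\cdots+z_\alpha\in B_\omega].
\]
These are functions of $\omega$, which we suppress. For $z\sim\sigma$
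and $j\ge1$,
\begin{equation}\label{eq:recursion}
 f_j(x)=\E f_{j-1}(x-z),\qquad g_{j-1}(y)=\E g_j(y+z).
\end{equation}
For fixed coins and any $i,j,x,y$, the products $f_i(x)g_j(y)$ sum to
one over transcripts, since the rectangles $A_\omega\times B_\omega$
partition the input pairs. Thus
\[
 d\pi_j=f_j(0)g_j(0)\,d\mu,\qquad dP_{j,z}=f_{j-1}(0)g_j(z)\,d\mu
\]
are probability measures. The second is the law of $\omega$ on a random
input pair with difference $z+\sum_{i\ne j}z_i$.

For $1\le j\le\alpha$, define
\begin{align*}
 a_j(x)&=\sqrt{f_{j-1}(x)g_{j-1}(x)},&
 u_j(x)&=\ln\bigl(f_{j-1}(x)/g_{j-1}(x)\bigr),\\
 b_j(y)&=\sqrt{f_j(y)g_j(y)},&
 v_j(y)&=\ln\bigl(g_j(y)/f_j(y)\bigr),
\end{align*}
with $u_j=0$ where $a_j=0$ and $v_j=0$ where $b_j=0$.
Both $a_j(x)$ and $b_j(y)$ are unit vectors in $L_2(\mu)$.
Put $\Lambda_j(x,y)=u_j(x)+v_j(y)$. Wherever $a_j(x)b_j(y)>0$,
\begin{equation}\label{eq:identity}
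 f_{j-1}(x)g_j(y)=a_j(x)b_j(y)\,e^{\Lambda_j(x,y)/2}.
\end{equation}

\paragraph{The likelihood ratio.}
Draw $j$ uniformly from $\{1,\ldots,\alpha\}$, then $z\sim\sigma$, and
then $\omega\sim P_{j,z}$. Write $\Lambda=\Lambda_j(0,z)$.
Condition on $j$. By~\eqref{eq:recursion}, the marginal law of $\omega$
is $\pi_{j-1}$. Also, for every bounded measurable $\Psi$, translation
by $-z$ and~\eqref{eq:recursion} give
\[
 \E\Psi\bigl(f_j(z),g_j(z)\bigr)
 =\E_z\int f_{j-1}(-z)g_j(0)\,\Psi\bigl(f_j(0),g_j(0)\bigr)\,d\mu
 =\int\Psi\bigl(f_j(0),g_j(0)\bigr)\,d\pi_j .
\]
Hence $a_j(0)b_j(z)>0$ almost surely, and
\[
 \E[\Lambda\mid j]=h_{j-1}-h_j,\qquad
 h_j=\int\ln\frac{f_j(0)}{g_j(0)}\,d\pi_j .
\]
Since $f_j,g_j\le1$, we have $|\ln(f_j/g_j)|\le-\ln(f_jg_j)$. The
integral of the right side against $\pi_j$ is the entropy of a
transcript given the coins. So the integrals converge absolutely and
$|h_j|\le S$. The sum over $j$ telescopes, giving
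$\E\Lambda\le2S/\alpha$.

By~\eqref{eq:identity},
$\E e^{-\Lambda/2}=\E_{j,z}\langle a_j(0),b_j(z)\rangle\le1$.
The negative part of $\Lambda$ is at most $2e^{-\Lambda/2}$, so its
positive part has mean at most $2S/\alpha+2$. Markov's inequality gives
\begin{equation}\label{eq:tail}
 \Pr[\Lambda>T]\le0.01,\qquad T=200(1+S/\alpha).
\end{equation}

\paragraph{The kernel.}
Let $\Omega_1\subseteq\Omega$ be the accepting part, and set
\[
 K(x,y)=\frac1\alpha\sum_{j=1}^\alpha\int_{\Omega_1}
   a_j(x)b_j(y)\,e^{T/2-|\Lambda_j(x,y)-T|/2}\,d\mu .
\]
A Cauchy variable $\theta$ of scale $1/2$ has
$\E e^{\mathrm i\theta r}=e^{-|r|/2}$. Therefore
\[
 K(x,y)=e^{T/2}\,\E_{j,\theta}\int_{\Omega_1}
   \Bigl(a_j(x)e^{\mathrm i\theta(u_j(x)-T)}\Bigr)
   \Bigl(b_j(y)e^{\mathrm i\theta v_j(y)}\Bigr)\,d\mu ,
\]
and $K$ has cost at most $e^{T/2}$. It is nonnegative, and translation
invariance gives $K(x,x+z)=K(0,z)$.

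For all real $r$ we have $T/2-|r-T|/2\le r/2$, with equality when
$r\le T$. By~\eqref{eq:identity}, $K(0,z)\le\E_jP_{j,z}(\Omega_1)$ for
every $z$. Suppose $\|z\|>D+1$. If $\|z\|_\infty\ge R$, then
$\varphi_K(z)=0$. Otherwise $w=z+\sum_{i\ne j}z_i$ always falls in the
second case of~\eqref{eq:periodic}, and $\varphi_K(z)\le0.01$.

For $z\sim\sigma$, the same $w$ has norm at most one.
Equations~\eqref{eq:periodic}, \eqref{eq:identity},
and~\eqref{eq:tail} give
\[
 \E K(0,z)\ge\Pr[\omega\in\Omega_1\text{ and }\Lambda\le T]\ge0.97 .
\]
Thus $\int\varphi_K\,d\sigma\ge0.99\cdot0.97>0.96$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Consider all kernels of cost at most $e^{T/2}$ whose average is at most
$0.01$ on $\{z:\|z\|>D+1\}$. The restrictions of their averages to the
compact set $\mathcal B$ form a convex set
$\mathcal C\subseteq C(\mathcal B)$.

Suppose $\mathcal C$ misses the open convex set
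$\{\psi:\min_{\mathcal B}\psi>0.9\}$. By the Hahn--Banach and Riesz
theorems, a nonzero signed measure separates the two sets. It is bounded
below on the second set, so it is positive. Normalizing it gives a
probability measure $\sigma$ with $\int\varphi\,d\sigma\le0.9$ for all
$\varphi\in\mathcal C$. This contradicts Proposition~\ref{prop:kernel}.

Hence a single kernel of cost at most $e^{T/2}$ has $\varphi_K(z)>0.9$
for $\|z\|\le1/\alpha$ and $\varphi_K(z)\le0.01$ for $\|z\|>D+1$.
By Chebyshev's inequality, the mean of $O(e^T)$ estimates from
Lemma~\ref{lem:fourier} distinguishes these cases. Applying this sketch
to $z/\alpha$ gives approximation $\alpha(D+1)$.
\end{proof}

\section{Separating protocols from linear sketches}
\label{sec:lower}

View $z\in\R^{n\times n}$ as a weighting of the complete bipartite graph
on its rows and columns. Let $\nu(z)$ be the maximum of
$\sum_{e\in G}|z_e|$ over matchings $G$, and let $\|z\|_1=\sum_e|z_e|$.
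For an integer $\Delta\ge1$, define the norm
\[
 \|z\|_{(\Delta)}=\max\{\nu(z),\ \|z\|_1/\Delta\}.
\]
An interactive protocol can sample an edge and then inspect both of its
endpoints. Appendix~\ref{sec:protocols} uses this to prove the following.

\begin{proposition}\label{prop:protocols}
For $n$ sufficiently large in terms of $\Delta$, the norm
$\|\cdot\|_{(\Delta)}$ has an $(O_\Delta(\log n),10^5)$-protocol.
If $\Delta=k^2$ for an integer $k$, it also has an
$(O(k\log n),2000k)$-protocol.
\end{proposition}

A small linear sketch, in contrast, cannot tell apart two random graphs
with the same degrees. Bit lower bounds for matching size in dynamic
streams are due to Assadi, Khanna, and Li~\cite{AKL}. We need a bound
for exact real measurements. We use Gaussian edge weights, as do Chen,
Khanna, and Li~\cite{CKL}, and the exchangeability argument for leverage
scores of Cohen et al.~\cite{CLMMPS}.

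\begin{proposition}\label{prop:linear}
For $\Delta\ge1200$ and $n$ sufficiently large in terms of $\Delta$,
every linear sketch for $\|\cdot\|_{(\Delta)}$ with approximation
$\Delta/1200$ has more than $n^{1/13}$ rows.
\end{proposition}
\begin{proof}
Put $d=\Delta^2$ and $N=\lfloor n^{1/3}\rfloor$. Asymptotics refer to
$n\to\infty$ with $\Delta$ fixed.
Let $\Gamma_0$ be the disjoint union of $2d$ stars with $d$ edges each,
half centered on the row side and half on the column side.
Let $\Gamma_1$ be the disjoint union of $K_{d,d}$ and $d^2$ isolated
edges. Both graphs have $2d^2$ edges. On each side, both have $d$
vertices of degree $d$ and $d^2$ vertices of degree one.

To draw $Z_b$, take $N$ copies of $\Gamma_b$ and send every vertex to an
independent uniform row or column, according to its side. Add $N$
independent uniform \emph{background} edges. Give every edge an
independent standard Gaussian weight, and add weights that land on the
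same entry.

The largest absolute weight in a star has mean at most $\sqrt d$. Hence
\[
 \E\|Z_0\|_{(\Delta)}\le N(2d\sqrt d+1)+N(2d^2+1)/\Delta
 \le6d^2N/\Delta ,
\]
and $\|Z_0\|_{(\Delta)}\le600d^2N/\Delta$ with probability at least
$0.99$. Since $N^2=o(n)$, all vertices land on distinct rows and columns
with probability $1-o(1)$. The isolated edges and the law of large
numbers then give $\nu(Z_1)>d^2N/2$ with probability $1-o(1)$.
After scaling, a sketch with approximation $\Delta/1200$ therefore
distinguishes $Z_0$ from $Z_1$ with advantage greater than $0.3$.

It suffices to show that, for every fixed $L$ with $m\le n^{1/13}$ rows,
$LZ_0$ and $LZ_1$ have total variation distance at most $0.01+o(1)$.
Write $a_e\in\R^m$ for the column of $L$ at entry $e$.

\paragraph{Exposed and hidden entries.}
Let $\Sigma$ be the sum of $a_ea_e^\top$ over the background edges.
Inverses below are taken on the range. Put
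$q_e=a_e^\top\Sigma^{-1}a_e$ if $a_e$ lies in the range of $\Sigma$, and
$q_e=\infty$ otherwise. Append one more uniform entry $e$ to the
background. Its leverage score $a_e^\top(\Sigma+a_ea_e^\top)^{-1}a_e$
equals $q_e/(1+q_e)$, read as one if $q_e=\infty$. The $N+1$ scores are
exchangeable and sum to a rank, which is at most $m$. Thus
$\E\min\{1,q_e\}\le2m/N$. With probability at least $0.99$, the
background satisfies
\begin{equation}\label{eq:leverage}
 \E_e\min\{1,q_e\}\le200m/N .
\end{equation}
Fix such background positions, the same for $b=0$ and $b=1$.

Put $\tau=N^{-1/4}$. Call an entry \emph{exposed} if $q_e\ge\tau$ and
\emph{hidden} otherwise. By~\eqref{eq:leverage}, the fraction of exposed
entries is $\delta\le200m/(\tau N)$. Given all edge positions, $LZ_b$ is
a centered Gaussian with covariance $\Sigma+X+H$. Here $X$ and $H$ sum
$a_ea_e^\top$ over the exposed and hidden edges of the $N$ copies.

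\paragraph{Hidden edges.}
Each edge is uniformly placed, so $\overline H=\E H$ does not depend on
$b$. The copies are independent, and
$\|\Sigma^{-1/2}a_ea_e^\top\Sigma^{-1/2}\|_F=q_e$ for hidden $e$.
Therefore $\eta=\|\Sigma^{-1/2}(H-\overline H)\Sigma^{-1/2}\|_F$
satisfies
\[
 \E\eta^2\le N(2d^2)^2\,\E_e\bigl[q_e^2\one_{\{q_e<\tau\}}\bigr]
 \le800d^4\tau m=o(1).
\]
Put $C=\Sigma+X+\overline H$. The ranges of $H$ and $\overline H$ lie in
that of $\Sigma$, so $C$ and $\Sigma+X+H$ have the same range. Since
$C\succeq\Sigma$, the eigenvalues $\lambda_i$ of
$C^{-1/2}(H-\overline H)C^{-1/2}$ obey $\sum_i\lambda_i^2\le\eta^2$.
If $\eta\le1/2$, the relative entropy of $\mathcal N(0,\Sigma+X+H)$ with
respect to $\mathcal N(0,C)$ is
\[
 \tfrac12\sum_i\bigl(\lambda_i-\ln(1+\lambda_i)\bigr)\le\eta^2/2 .
\]
By Pinsker's inequality, their total variation distance is at most
$2\eta$. This bound is trivial when $\eta>1/2$. So replacing $H$ by
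$\overline H$ changes the law of $LZ_b$ by $o(1)$. It remains to compare
the two laws of $X$.

\paragraph{Exposed edges.}
Consider one copy of $\Gamma_b$. For a set $J$ of its edges, let
$\operatorname{ex}(J)$ be the multiset of exposed entries on which they
land. Write $J_v$ for the edges at vertex $v$. Two disjoint edges are
placed independently. Thus, except with probability $4d^4\delta^2$, the
exposed edges pairwise intersect in $\Gamma_b$. As $\Gamma_b$ is
bipartite, they then form a star, possibly empty. In that case, every
function $\Phi$ with $\Phi(\varnothing)=0$ satisfies
\[
 \Phi(\operatorname{ex}(\Gamma_b))
 =\sum_v\Phi(\operatorname{ex}(J_v))-\sum_e\Phi(\operatorname{ex}(\{e\})),
\]
because the leaf terms cancel the edge terms.

The expectation of the right side depends only on the degrees on each
side, so it is the same for both values of $b$. If $|\Phi|\le1$, both
sides are always $O_d(1)$. Taking $\Phi$ to be an indicator minus its
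value at $\varnothing$ shows that the two laws of
$\operatorname{ex}(\Gamma_b)$ are at distance $O_d(\delta^2)$. Over all
$N$ copies, the two laws of $X$ are at distance
\[
 O_d(N\delta^2)=O_d(m^2/\sqrt N)=o(1). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For~(a), take $k=\lceil2.4\cdot10^6\alpha\rceil$, $\Delta=k^2$, and
$D=2000k$. Then $\alpha D\le\Delta/1200$. The second protocol of
Proposition~\ref{prop:protocols} fits in $s$ bits for some
$n=2^{\Omega(s/\alpha)}$. For~(b), take $\Delta=\lceil1200D'\rceil$.
The first protocol fits in $s$ bits for some $n=2^{\Omega_{D'}(s)}$.
In both cases Proposition~\ref{prop:linear} requires more than
$n^{1/13}$ rows.
\end{proof}

\section*{AI disclosure}

An AI system found these proofs and wrote this paper. The proofs have
not been independently checked.

\appendix
\section{Protocols for the matching norm}
\label{sec:protocols}

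We describe the tools common to the two protocols of
Proposition~\ref{prop:protocols}, then each protocol. Throughout,
$z=y-x$, and $n\ge\Delta$ is sufficiently large.

\subsection{Testing, reading, and marking entries}

We use one known result~\cite{KOR,Indyk}. For any set $I$ of entries and
any $t>0$, a public-coin \emph{test} with $O(\log(1/\delta))$ bits
distinguishes $\|z_I\|_1\le t$ from $\|z_I\|_1\ge2t$ with error at most
$\delta$. We call its answers \emph{small} and \emph{large}.

Both players first round their entries down to multiples of $n^{-2}$.
This changes $z$ by at most one in $\ell_1$. They test the whole matrix
with $t=2\Delta$ and $\delta=0.01$, and reject if the answer is large.
This handles all inputs with $\|z\|_1\ge4\Delta$. For approximation
$D\ge5$, it remains to distinguish
\begin{equation}\label{eq:promise}
 \nu(z)\le2\quad\text{from}\quad\nu(z)>D-1,
 \qquad\text{given }\|z\|_1<4\Delta .
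\end{equation}
The players can now \emph{read} any $z_e$ exactly with $O(\log n)$ bits,
by exchanging $n^2x_e$ and $n^2y_e$ modulo $8\Delta n^2+1$.

To \emph{mark at rate $\lambda\le n^{O(1)}$}, they draw independent
public uniform $\theta_e\in[0,1)$. Entry $e$ is marked if
$\lfloor\lambda x_e+\theta_e\rfloor\ne\lfloor\lambda y_e+\theta_e\rfloor$.
These events are independent, with probabilities
$\min\{1,\lambda|z_e|\}$. The marked entries are the support of an
integer difference vector with polynomially bounded coordinates.
If at most $b$ entries of $I$ are marked, then $2b$ Reed--Solomon
syndromes over a prime field of size $n^{O(1)}$ identify them. This takes
$O(b\log n)$ bits. We count exceeding the budget $b$ as an error.

Write $r_v$ for the $\ell_1$ norm of row or column $v$. Let $H_t$ be the
set of nonzero entries $e=\{u,v\}$ with $\max\{r_u,r_v\}\le t|z_e|$.
For every integer $t\ge1$, this graph has maximum degree at most $t$, and
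\begin{equation}\label{eq:heavy}
 \nu(z)-8\Delta/t\le\nu(z_{H_t})\le\|z_{H_t}\|_1\le t\,\nu(z).
\end{equation}
For the first inequality, the edges of a matching outside $H_t$ have
total weight at most $\sum_vr_v/t=2\|z\|_1/t$. For the last, K\H{o}nig's
edge-coloring theorem splits $H_t$ into $t$ matchings.

\subsection{Inspecting both endpoints}

Let $\Delta=k^2$ and $D=2000k$. Mark at rate $1/(400k)$ with budget $k$.
The expected number of marks is at most $k/100$, so the budget is exceeded
with probability at most $0.01$. Read each marked entry $e$, and test its
row and its column with $t=k|z_e|$ and $\delta=1/(200k)$. Reject if both
answers are small for some marked entry, and accept otherwise.

With probability at least $0.99$ no test errs. The protocol then rejects
if an entry of $H_k$ is marked, and accepts if no entry of $H_{2k}$ is
marked. In the first case of~\eqref{eq:promise},
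$\|z_{H_{2k}}\|_1\le4k$ by~\eqref{eq:heavy}, so $H_{2k}$ contains a mark
with probability at most $0.01$. In the second case,
$\|z_{H_k}\|_1\ge1991k$, so $H_k$ contains no mark with probability at
most $e^{-1991/400}<0.01$. The total error is below $1/3$, and the
communication is $O(k\log n)$.

\subsection{Exploring a bounded neighborhood}

Constant approximation needs a local estimate of $\nu$. The next lemma
combines a doubling procedure in the style of Parnas and Ron~\cite{PR}
with the weight-class argument of Crouch and Stubbs~\cite{CS}.

\begin{lemma}\label{lem:local}
Let $F$ be a graph of maximum degree at most $t$, with positive edge
weights $w_e$ and maximum matching weight $\nu$. There are numbers
$p_e\in(0,1]$, each determined by the weighted neighborhood of $e$ of
radius $O(1+\log t)$, such that $\nu/2\le\sum_ep_ew_e\le32\nu$.
\end{lemma}
\begin{proof}
Put $h=\lceil\log_2t\rceil$, start with $p_e=2^{-h}$, and write
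$\ell_v=\sum_{e\ni v}p_ew_e$. In each of $h$ rounds, simultaneously
double $p_e$ on every edge $e=\{u,v\}$ with
$\max\{\ell_u,\ell_v\}<w_e$. Loads only increase, and an edge doubled in
every round reaches $p_e=1$. At the end, every edge therefore has
$\max\{\ell_u,\ell_v\}\ge w_e$. Thus
$\nu\le\sum_v\ell_v=2\sum_ep_ew_e$.

Fix $v$ and an integer $j$. The edges at $v$ of weight at most $2^j$
initially contribute at most $2^j$ to $\ell_v$. Their contribution
changes only in a round that starts with $\ell_v<2^j$, so it never
exceeds $2^{j+1}$. Let $F_j$ contain the edges with
$2^{j-1}<w_e\le2^j$. It follows that the values $p_e$ on $F_j$ sum to at
most four at each vertex.

Build a matching $G$ greedily in order of decreasing weight, and let
$G_j$ contain its edges of weight greater than $2^{j-1}$. The endpoints
of $G_j$ cover $F_j$, so $\sum_{e\in F_j}p_e\le8|G_j|$. Hence
\[
 \sum_ep_ew_e\le8\sum_j2^j|G_j|\le32\sum_{e\in G}w_e\le32\nu .\qedhere
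\]
\end{proof}

\paragraph{The subgraph.}
Let $D=10^5$. A nonzero $r_v$ lies in $[n^{-2},4\Delta)$. Binary search
over powers of two, using $O(\log\log n)$ tests, finds
$\rho_v\in[r_v,4r_v]$. For any fixed error $\delta$, this takes
$O_\delta(\log n)$ bits. Use separate coins for each $v$, and reuse its
estimate if $v$ is visited again. For the analysis, draw all these coins
in advance and replace each inaccurate $\rho_v$ by $r_v$.

Let $F$ contain the nonzero entries $e=\{u,v\}$ with
$\max\{\rho_u,\rho_v\}\le32\Delta|z_e|$. Then
$H_{8\Delta}\subseteq F\subseteq H_{32\Delta}$. Apply
Lemma~\ref{lem:local} with $t=32\Delta$ and $w_e=|z_e|$, and put
$W=\sum_{e\in F}p_e|z_e|$. By~\eqref{eq:heavy}, $W\le64$ in the first
case of~\eqref{eq:promise}, and $W\ge(D-2)/2$ in the second.

\paragraph{The decision.}
With fresh coins, mark at rate $1/6400$ with budget $\Delta$, which is
exceeded with probability below $0.01$. Read the marked entries, and
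reject if one has $|z_e|>2$. Otherwise let each marked $e\in F$ cause
rejection independently with probability $p_e$. Accept if none does.

In the first case of~\eqref{eq:promise}, no entry exceeds two in absolute
value, and the rejection probability is at most $W/6400\le0.01$.
In the second case, an entry with $|z_e|\ge6400$ is certainly marked and
causes rejection. If there is no such entry, the acceptance probability
is at most $e^{-W/6400}<0.01$.

\paragraph{Communication.}
To list the edges of $F$ at $v$, mark that row or column at rate
$32\Delta/\rho_v$ with fresh coins and budget
$\lceil32\Delta/\delta\rceil$. Every such edge is marked, and the
expected number of marks is at most $32\Delta$. Read the marked entries
and compute $\rho$ at their other endpoints.

Finding $p_e$ for all the initially marked entries takes $O_\Delta(1)$
listings. Each has $O_\Delta(1/\delta)$ endpoints, so run the binary
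searches with error $\delta^2$. For $\delta$ small enough in terms of
$\Delta$, the probability of meeting an inaccurate estimate or exceeding
a listing budget is at most $0.01$. Otherwise the protocol agrees with
the analysis above. The total error is below $1/3$, and the communication
is $O_\Delta(\log n)$. This completes the proof of
Proposition~\ref{prop:protocols}.

\end{document}
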